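\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Global synchronization of phase turbulence by common noise at arbitrary system size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Sakaguchi showed that common noise can make the uniform state of a Kuramoto-Sivashinsky type equation linearly stable. We prove that his criterion also decides the nonlinear dynamics, provided that the negative diffusion coefficient is below an absolute constant. For every system size, a negative transverse Lyapunov exponent then implies almost sure exponential synchronization from every initial profile. A positive exponent prevents synchronization for generic profiles. Some restriction on the coefficient is necessary: when it is large, a cellular pattern can survive every realization of the noise although the exponent is negative.
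\end{abstract}

Identical oscillators can be synchronized by a noise that acts on all of them in the same way. Sakaguchi found that this mechanism can overcome the long-wavelength instability behind phase turbulence \cite{Sak}. He derived a linear stability criterion for the uniform state and observed synchronization in simulations.
Teramae and Tanaka showed that weak common noise gives a negative Lyapunov exponent for a broad class of limit cycles, and they also discussed extended systems \cite{TT1,TT2}.
The competition between common noise and repulsive global coupling has been analyzed through reduced equations for order parameters \cite{PGRP,DGP}.
In an extended system, however, linear stability need not settle the question, since finite disturbances can sustain a desynchronized state \cite{BLT}.
Rigorous synchronization theorems for stochastic partial differential equations often rely on order preservation \cite{FGS,Ros}, which a fourth-order equation lacks.
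The general theory of stochastic extinction gives global convergence from a negative exponent if the invariant set is accessible from every state \cite{FS}. Accessibility is the difficult point here, because one scalar noise must act on arbitrarily many unstable modes.
In this paper we prove accessibility by a barrier estimate that is uniform in the system size, and we deduce global synchronization up to the linear threshold. We know of no earlier nonlinear synchronization theorem for this model.

We study the equation of Ref.~\cite{Sak},
\begin{equation}\label{model}
\phi_t=\omega-r\sin\phi-\mu\phi_{xx}-\phi_{xxxx}+\phi_x^2+\xi(t),\qquad \xi=\sqrt{2D}\,\dot B,
\end{equation}
where $B$ is a standard Brownian motion, $\omega\ge r>0$, $D>0$ and $\mu>0$. The phase is a real function of period $L$ in $x$, and initial profiles are taken in the periodic Sobolev space $H^1$. We write $\|\cdot\|$ for the $L^2$ norm and $\bar\phi$ for the spatial mean.

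We begin with the linear theory. A uniform solution $\phi_0(t)$ obeys $\dot\phi_0=\omega-r\sin\phi_0+\xi$. It has a smooth positive stationary density $P_s$ on the circle, and $\langle\cdot\rangle$ denotes the average over $P_s$. Put
\begin{equation}
\lambda_0=-r\langle\cos\phi_0\rangle,\qquad
\sigma=\max_{0\ne k\in(2\pi/L)\mathbb Z}(\mu k^2-k^4),\qquad
\lambda=\lambda_0+\sigma .
\end{equation}
The transverse exponent $\lambda$ is the largest mean growth rate of a nonuniform Fourier mode. Sakaguchi's criterion $\lambda_0+\mu^2/4<0$ implies $\lambda<0$ for every $L$. We shall need the bounds
\begin{equation}\label{lam0}
-\tfrac23r<\lambda_0<0 .
\end{equation}
Multiplying $\{(\omega-r\sin\phi_0)P_s\}'=DP_s''$ by $\log P_s$ and integrating gives the known entropy formula $\lambda_0=-D\int P_s'^2/P_s<0$ (see Ref.~\cite{Bax}). Multiplying instead by $\cos\phi_0$ and by $\sin\phi_0$, and eliminating $\langle\sin\phi_0\rangle$, gives
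\[
(D^2+\omega^2)\langle\cos\phi_0\rangle
=r\langle D\sin^2\phi_0+\omega\sin\phi_0\cos\phi_0\rangle
\le\frac r2\Big(D+\sqrt{D^2+\omega^2}\Big).
\]
With $D=\omega\tan\vartheta$, this yields $\langle\cos\phi_0\rangle\le(r/2\omega)\cos\vartheta\,(1+\sin\vartheta)\le3\sqrt3/8<2/3$.

Our results for the full equation are the following.

\begin{theorem}\label{T1}
There is an absolute constant $\mu_0>0$ with the following property. Let $\mu\le\mu_0$, and let $\omega,r,D,L$ be any parameters with $\lambda<0$. For every initial profile and every initial value of $\phi_0$, there is almost surely an integer $n$ such that
\[
\limsup_{t\to\infty}\frac1t\log\|\phi-\phi_0-2\pi n\|_{H^1}\le\max(\lambda,\lambda_0)<0,\qquad
\limsup_{t\to\infty}\frac1t\log\|\phi_x\|\le\lambda .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\mu$ be arbitrary and $\lambda>0$. There is $\eta>0$ such that, almost surely, the initial profiles with $\limsup_{t\to\infty}\|\phi_x\|<\eta$ form a meagre subset of $H^1$.
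\end{theorem}

\begin{theorem}\label{T3}
There are $\ell>2\pi$ and $\kappa>0$ such that the following holds for all large $\mu$. The parameters $L=\ell/\sqrt\mu$, $r=D=\kappa\mu^2$, $\omega=2r$ satisfy $\lambda_0+\mu^2/4<0$, and there is a nonempty open set of initial profiles for which $\inf_{t\ge0}\|\phi_x\|>0$ on every noise path.
\end{theorem}

By Eq.~(\ref{lam0}), for any $\omega\ge r>0$ and $D>0$, Theorem~\ref{T1} applies to all sufficiently small $\mu$ and to all $L$ at once. The number of modes that are unstable without noise is of order $L\sqrt\mu$, so it is unrestricted. Small $\mu$ is also the regime in which the phase equation is derived from reaction-diffusion systems \cite{KT}.

For the proofs we regard the noise as a control. Put $\beta(t)=\omega t+\sqrt{2D}B_t$ and $\theta=\phi-\beta$. Then
\begin{equation}\label{ctrl}
\theta_t=\mathcal A\theta+\theta_x^2-r\,{\rm Im}\big(z(t)e^{i\theta}\big),\qquad
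\mathcal A=-\mu\partial_x^2-\partial_x^4,
\end{equation}
with $z=e^{i\beta}$. More generally, we allow any piecewise continuous complex $z$ with $|z|\le1$. The quadratic term drops out of the energy balance for the slope, so
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\theta_x\|^2\le\sigma\|\theta_x\|^2-r\int_0^L{\rm Re}\big(ze^{i\theta}\big)\theta_x^2\,dx ,
\end{equation}
and solutions exist for all times. By the standard theory of semilinear parabolic equations \cite{Hen}, they depend smoothly on the initial profile and are smooth in $x$ for $t>0$. Moreover, a bound on $\|\theta_x(t)\|$ gives a bound on $\|\theta_x\|_{H^1}$ during $[t+1,t+2]$ that does not depend on $z$.

Solutions also depend continuously on the control. If $z_j\to z$ weakly-$*$ in $L^\infty(0,T)$ and the initial profiles converge in $H^1$, then the solutions converge in $C([0,T];H^1)$. Indeed, in Duhamel's formula for the difference, the control enters through
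\[
\int_0^t\big(z_j(s)-z(s)\big)\,e^{(t-s)\mathcal A}e^{i\theta(s)}\,ds .
\]
The factors multiplying $z_j-z$, extended by zero to $s>t$, form a compact family in $L^1(0,T;H^1)$. This term therefore tends to zero uniformly in $t$. Gronwall's inequality with the integrable kernel $(t-s)^{-3/8}$, which bounds the semigroup from $L^1$ to $H^1$, completes the argument.

We now derive a substitute for the maximum principle. Consider periodic solutions, smooth in $x$ and of arbitrary period, of
\begin{equation}\label{scaled}
\theta_t=\theta_x^2-\varepsilon\theta_{xxxx}-\nu\theta_{xx}+f(t,\theta),\qquad
0\le\nu\le\sqrt{5\varepsilon},\quad |f|\le1,\quad |f_\theta|\le1,
\end{equation}
where $f$ is continuous in $t$ and smooth in $\theta$. For small $\varepsilon$ this is close to a Hamilton-Jacobi equation. This view of the Kuramoto-Sivashinsky equation goes back to Giacomelli and Otto \cite{GO}, who also obtained quartic integrability of the slope from the nonlinearity. Later work gave bounds in terms of the period \cite{GJO,IKX}, and a comparison with the Hopf-Lax formula whose error grows with the maximal slope \cite{LKQZ}. Here we must keep the phase below a fixed level forever, whatever the period and the slopes far below that level. We use an energy that diverges on contact with a barrier, in the spirit of positivity proofs for thin films \cite{BF}.

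Given a level $m$ with $h=m-\theta>0$, and a point $y$, define
\begin{equation}
g=h+(x-y)^2,\qquad w=\frac{g_x}{g},\qquad
E_y=\int_{-\infty}^{\infty}\Big(w^2+\frac1g\Big)dx .
\end{equation}

\begin{lemma}\label{L1}
There are absolute constants $\varepsilon_0\in(0,1]$ and $E_*$ with the following property. Let $\theta$ solve Eq.~(\ref{scaled}) on a time interval, with $0<\varepsilon\le\varepsilon_0$. Let $m(t)$ be affine, and suppose that
\begin{equation}\label{barrier}
\dot m-f(t,\theta)\ge\tfrac12-5h\qquad\mbox{wherever }h>0 .
\end{equation}
If $h>0$ and $\sup_yE_y\le E_*$ initially, then both inequalities hold on the whole interval.
\end{lemma}

\begin{proof}
We work on an interval on which $h>0$, take $y=0$ and write $E=E_0$. In this proof, norms and integrals are over $\mathbb R$, and $C$ is absolute. By Schwarz's inequality,
\[
\sup g^{-1}\le\int|w|g^{-1}\le\|w\|\,\big(\sup g^{-1}\big)^{1/2}\Big(\int g^{-1}\Big)^{1/2},
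\]
so that
\begin{equation}\label{sup}
\sup g^{-1}\le E^2 .
\end{equation}
The function $g$ satisfies
\[
g_t=S+4xg_x-g_x^2-\varepsilon g_{xxxx}-\nu g_{xx},\qquad S=\dot m-f+2\nu-4x^2 .
\]
We insert these terms one at a time into
\[
\dot E=\int\big\{2w\,(g_t/g)_x-g_t/g^2\big\}.
\]
Periodicity of $\theta$ gives $w=O(|x|^{-1})$ and $w_x,w_{xx}=O(x^{-2})$. Hence all integrals below converge, and integration by parts produces no boundary terms.

Condition (\ref{barrier}) gives $S\ge\frac12-5g$. Also $S_x=-8x-f_\theta(2x-gw)$ and $|x|\le\sqrt g$, so
\[
2wS_x/g\le2w^2+20|w|g^{-1/2}\le12w^2+10/g .
\]
The contribution of $S$ is therefore
\begin{equation}\label{c1}
\int\Big\{\frac{2wS_x}{g}-S\Big(\frac{2w^2}{g}+\frac1{g^2}\Big)\Big\}
\le\int\Big(22w^2+\frac{15}g-\frac1{2g^2}\Big).
\end{equation}
The drift $4xg_x$ contributes $4\int w^2-4\int g^{-1}$. The term $-g_x^2$ contributes
\begin{equation}\label{c2}
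2\int gw^2w_x+\int w^2=-\frac23\int gw^4+\int w^2 .
\end{equation}

For the two linear terms, put $Q=g_{xxx}/g=w_{xx}+3ww_x+w^3$. Then $g_{xxxx}/g=Q_x+wQ$ and $g_{xx}/g=w_x+w^2$, so their contribution is
\begin{equation}\label{c3}
-2\varepsilon\int(w_{xx}-ww_x)Q+2\nu\|w_x\|^2+2\int\frac{\varepsilon wQ+\nu w^2}{g}.
\end{equation}
From $\|w\|_\infty^2\le\|w\|\|w_x\|$ and $\|w_x\|^2\le\|w\|\|w_{xx}\|$ we get
\[
\|ww_x\|\le\|w\|^{5/4}\|w_{xx}\|^{3/4},\qquad\|w^3\|\le\|w\|^{5/2}\|w_{xx}\|^{1/2}.
\]
Both are at most $\alpha\|w_{xx}\|+C_\alpha E^{5/2}$ for any $\alpha>0$. Taking $\alpha$ small, we find that the first term of (\ref{c3}) is at most $-\varepsilon\|w_{xx}\|^2+C\varepsilon E^5$, and that $\|Q\|\le2\|w_{xx}\|+CE^{5/2}$. The second term is at most
\[
\frac\varepsilon2\|w_{xx}\|^2+\frac{2\nu^2}\varepsilon\|w\|^2\le\frac\varepsilon2\|w_{xx}\|^2+10\|w\|^2 .
\]
By Eq.~(\ref{sup}), the third is at most
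\[
2\varepsilon E^{5/2}\|Q\|+2\nu E^3\le\frac\varepsilon2\|w_{xx}\|^2+C\sqrt\varepsilon\,(1+E)^5 .
\]

Adding all contributions, we obtain
\[
\dot E+E\le\int\Big(38w^2-\frac23gw^4+\frac{12}g-\frac1{2g^2}\Big)+C\sqrt\varepsilon\,(1+E)^5 .
\]
Since $38w^2-\frac23gw^4\le542/g$ and $g\ge x^2$, the integrand is at most
\[
\frac{554}g-\frac1{2g^2}\le\min\Big(\frac{554^2}2,\frac{554}{x^2}\Big).
\]
Let $C_1$ be the integral of the right side, which is finite. Set $E_*=C_1+2$, and choose $\varepsilon_0$ with $C\sqrt{\varepsilon_0}(1+E_*)^5\le1$. Then $\dot E<0$ whenever $E=E_*$. Thus $E_y\le E_*$ for every $y$ as long as $h>0$. Equation (\ref{sup}) at $x=y$ then gives $h\ge E_*^{-2}$ everywhere, so $h$ never reaches zero.
\end{proof}

The bound $E_y\le E_*$ controls the slope near the barrier. It implies $g(x)\le h(y)\exp\sqrt{E_*|x-y|}$, and we have $\theta_x=2(x-y)-gw$. Hence there is a function $K$, depending on nothing but its argument, such that
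\begin{equation}\label{local}
E_y\le E_*\ \mbox{ and }\ h(y)\le2\quad\Longrightarrow\quad\|\theta_x\|_{L^2(y-b,\,y+b)}\le K(b)\quad\mbox{for all }b>0 .
\end{equation}
We call a profile \emph{capped} if $\sup_yE_y\le E_*$ for the level $m=\max\theta+3/4$.

\begin{lemma}\label{L2}
For $\varepsilon\le\varepsilon_0$, every solution of Eq.~(\ref{scaled}) on $t\ge0$ is capped at arbitrarily large times.
\end{lemma}

\begin{proof}
Start at any positive time and take $m=m_0-2t$. With $H=\min h$,
\[
E_y\le\int\Big\{\frac{2\|\theta_x\|_\infty^2+8x^2}{(H+x^2)^2}+\frac1{H+x^2}\Big\}dx\to0\qquad(H\to\infty).
\]
For large $m_0$ we therefore have $H>3/4$ and $\sup_yE_y\le E_*$ at the start. The mean of $\theta$ decreases at a rate of at most $1$, so there is a first time with $H=3/4$. Until then $\dot m-f\ge-3\ge\frac12-5h$, and Lemma~\ref{L1} applies.
\end{proof}

A first consequence is recurrence. Put $\tau=1/\max(r,\mu^2)$, and choose $\Gamma\ge1$ with $\Gamma^2\tau\ge1/\varepsilon_0$. Measure $\theta$, $t$ and $x$ in the units $\Gamma$, $\tau$ and $\sqrt{\Gamma\tau}$. Then Eq.~(\ref{ctrl}) with $z=e^{i\beta}$ takes the form (\ref{scaled}), with
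\[
\varepsilon=1/(\Gamma^2\tau),\qquad\nu=\mu/\Gamma,\qquad f=-(r\tau/\Gamma)\,{\rm Im}(ze^{i\Gamma\theta}).
\]
At a capped time, we apply Eq.~(\ref{local}) at a maximum of $\theta$, with $b$ equal to the period. After smoothing for a time between $1$ and $2$, we find a constant $R=R(r,\mu,L)$ such that, for every initial profile and every noise path,
\begin{equation}\label{rec}
\|\phi_x(j)\|_{H^1}\le R\qquad\mbox{for infinitely many integers }j .
\end{equation}

The second consequence is that a uniform control can flatten any profile. In a large system, we pin the highest part of the profile and let it invade the rest.

\begin{lemma}\label{L3}
There is an absolute $\mu_0>0$ such that, if $\mu\le\mu_0$ and $\sigma\le\frac23r$, then every initial profile admits a control $z$ for which the solution of Eq.~(\ref{ctrl}) satisfies $\|\theta_x\|\to0$.
\end{lemma}

\begin{proof}
In the variables $\rho t$ and $\sqrt\rho\,x$, Eq.~(\ref{ctrl}) takes the form (\ref{scaled}) with $\varepsilon=\rho$ and $\nu=\mu$, provided that $\rho\ge\mu^2/5$ and $r|z|\le\rho$. We shall use $\rho\le\mu^2$ and require $\mu_0^2\le\varepsilon_0$.

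Suppose first that $L\ge\pi\sqrt{5/\mu}$. The largest admissible wave number with $k^2\le4\mu/5$ has $k^2\ge\mu/5$. Hence $\sigma\ge4\mu^2/25$ and $r>\mu^2/5$. Take $\rho=\min(r,\mu^2)$. Since $\sigma\le\mu^2/4$, we have $\sigma\le\frac23\rho$.

We work in the rescaled variables. Keep $z=0$ until a time $t_1$ at which the profile is capped. Let $c=\theta(x_1,t_1)$ be its maximum, and from then on use $z=(\rho/r)e^{-ic}$. Thus $f=-\sin(\theta-c)$. The fixed level $m=c+3/4$ satisfies condition (\ref{barrier}), because
\[
\dot m-f=\sin(\tfrac34-h)\ge\sin\tfrac34-h\ge\tfrac12-5h\qquad(h>0).
\]
By Lemma~\ref{L1}, $\theta<c+3/4$ and $\sup_yE_y\le E_*$ for all $t\ge t_1$.

To obtain a lower bound, fix $a\in(0,\frac12]$ with $K(1)\sqrt{2a}\le1/10$. Fix a smooth probability density $\chi$ supported in $[-a,a]$, and put $\Phi=\chi*\theta$. We require that
\[
K(1)\big(\mu_0^2\|\chi'''\|+\mu_0\|\chi'\|\big)\le1/10 .
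\]
Suppose that $\Phi(x,t)\ge c-1/2$. Then $I=[x-a,x+a]$ contains a point with $h\le2$. By Eq.~(\ref{local}), $\|\theta_x\|_{L^2(I)}\le K(1)$, and so
\[
|\theta-\Phi(x,t)|\le\tfrac1{10}\ \mbox{ on }I,\qquad
|\varepsilon\Phi_{xxxx}+\nu\Phi_{xx}|\le\tfrac1{10}\ \mbox{ at }x .
\]
Jensen's inequality gives $\chi*\theta_x^2\ge\Phi_x^2$. At every such point we therefore have
\begin{equation}\label{lower}
\Phi_t\ge\Phi_x^2-\sin(\Phi-c)-\tfrac15 .
\end{equation}
Since $h(x_1,t_1)=3/4$, Eq.~(\ref{local}) also gives $\Phi(x_1,t_1)\ge c-1/10$. Follow a ray $x=x_1+v(t-t_1)$ with $|v|\le1$. If $\Phi$ fell to $c-1/2$ on this ray, then at the first such time Eq.~(\ref{lower}) would give
\[
\Phi_t+v\Phi_x\ge-\tfrac14+\sin\tfrac12-\tfrac15>0,
\]
which is impossible. After a finite time the rays cover a full period. From then on $c-3/5\le\theta<c+3/4$ everywhere. In the original variables, Eq.~(\ref{energy}) shows that $\|\theta_x\|$ decays at a rate of at least $\rho\cos\frac34-\sigma$. This rate is positive because $\cos\frac34>\frac23$.

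Suppose next that $L<\pi\sqrt{5/\mu}$. Take $\rho=\mu^2$ and $z=0$. The rescaled period is $\mu L<\pi\sqrt{5\mu_0}$, which we require to be at most $1$. The quantity $\sqrt L\|\theta_x\|$ is unchanged by the rescaling. At a capped time, Eq.~(\ref{local}) bounds it by $\sqrt{\mu L}\,K(1)$, which is at most $3/4$ if $\mu_0$ is small. From then on we solve Eq.~(\ref{ctrl}) with the feedback $z=e^{-i\bar\theta(t)}$, and this defines a continuous control. As long as $\sqrt L\|\theta_x\|\le3/4$, we have $|\theta-\bar\theta|\le3/4$. Equation (\ref{energy}) then gives decay at a rate of at least $r\cos\frac34-\sigma>0$, so the condition persists.

Every requirement placed on $\mu_0$ was absolute.
\end{proof}

We turn to the random dynamics. From here on, $C$ may depend on the parameters of Eq.~(\ref{model}). By the Fredholm alternative, the equation
\[
Dq''+(\omega-r\sin\phi_0)q'=-r\cos\phi_0-\lambda_0
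\]
has a smooth periodic solution $q$. The mean of any solution of Eq.~(\ref{model}) obeys $\dot{\bar\phi}=\omega-r\sin\bar\phi+\xi+O(\|\phi_x\|^2)$. It\^o's formula for $q(\bar\phi)$ thus gives
\begin{equation}\label{ito}
-r\int_0^t\cos\bar\phi\,ds=\lambda_0t-M_t+O\Big(1+\int_0^t\|\phi_x\|^2ds\Big),
\end{equation}
where $M_t=\sqrt{2D}\int_0^tq'(\bar\phi)\,dB$. The quadratic variation of $M$ is at most $Ct$, so $M_t/t\to0$ almost surely. The formula applies in particular to $\phi_0$, for which the last integral vanishes.

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider the Markov process $X=(\phi,\phi_0)$, with each component taken modulo constant shifts by $2\pi$. Let $\mathcal E$ be the event that $\|\phi-\phi_0-2\pi n\|_{H^1}\to0$ for some integer $n$. Let $p(X)$ be its probability when the process starts at $X$. The passage from local stability, accessibility and recurrence to $p=1$ follows the usual renewal scheme \cite{FS}.

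We first treat small differences. Put $\psi=\phi-\phi_0-2\pi n$ and $\Lambda=\max(\lambda,\lambda_0)<0$. Then
\[
\psi_t=\mathcal A\psi+\psi_x^2-r\{\sin(\phi_0+\psi)-\sin\phi_0\}.
\]
Taking the $H^1$ product with $\psi$, and using $\int\psi_x(\psi_x^2)_x\,dx=0$ and $\|\psi\|_\infty\le C\|\psi\|_{H^1}$, we obtain
\begin{equation}\label{loc}
\frac d{dt}\log\|\psi\|_{H^1}\le\max(\sigma,0)-r\cos\phi_0+C\|\psi\|_{H^1}.
\end{equation}
The exponential martingale inequality and Eq.~(\ref{ito}) give a constant $C_2$, independent of $\phi_0(0)$, such that with probability at least $1/2$,
\[
\int_0^t\{\max(\sigma,0)-r\cos\phi_0\}\,ds\le\tfrac23\Lambda t+C_2\qquad\mbox{for all }t\ge0 .
\]
Choose $\delta>0$ with $C\delta e^{C_2}<|\Lambda|/3$, where $C$ is the constant in Eq.~(\ref{loc}). If $\|\psi(0)\|_{H^1}<\delta$, a continuity argument gives $\|\psi(t)\|_{H^1}\le\delta e^{C_2+\Lambda t/3}$ on this event. Hence $p\ge1/2$ on the open set
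\[
U=\{X:\ \min_n\|\phi-\phi_0-2\pi n\|_{H^1}<\delta\}.
\]

Next we show that $U$ can be reached from every $X$. By Eq.~(\ref{lam0}), $\lambda<0$ implies $\sigma<\frac23r$, so Lemma~\ref{L3} applies. Let $\theta_0$ be the uniform solution of Eq.~(\ref{ctrl}) that starts at $\phi_0(0)$ and has the same control as $\theta$. Along a sequence of times, $\theta$ and $\theta_0$ converge modulo $2\pi$ to constants. Choose $c$ so that neither constant equals $c+\pi$ modulo $2\pi$. The control $z=e^{-ic}$ drives both constants to $c$ modulo $2\pi$. By continuous dependence, switching to this control at a late time in the sequence brings $(\theta,\theta_0)$ into $U$ at some finite time $T$.

Every point of the unit disc is the midpoint of two points on the unit circle. By alternating rapidly between such points, we can write the control just constructed as a weak-$*$ limit of functions $e^{i\beta_j}$, with $\beta_j$ continuous and $\beta_j(0)=0$. Fix a large $j$. By continuity in the control, every path $\beta$ uniformly close to $\beta_j$ on $[0,T]$ carries a whole neighborhood of $X$ into $U$. These paths have positive probability, and $U$ is invariant under a common shift of both components. Therefore $p$ has a positive lower bound near every $X$, and hence on every compact set.

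The set $\{X:\|\phi_x\|_{H^1}\le R\}$ is compact, so Eq.~(\ref{rec}) gives $\limsup_jp(X(j))>0$ on every path. On the other hand, $p(X(j))$ is the conditional probability of $\mathcal E$ given the noise up to time $j$. By L\'evy's zero-one law, it tends almost surely to the indicator of $\mathcal E$. Thus $\mathcal E$ has probability one.

Since $\psi\to0$, Eqs.~(\ref{ito}) and (\ref{loc}) give the first rate. Equation (\ref{energy}) gives
\[
\frac d{dt}\log\|\phi_x\|\le\sigma-r\cos\phi_0+r\|\psi\|_\infty,
\]
and the second rate follows in the same way.
\end{proof}

On the other side of the threshold, an invariant cone keeps generic solutions from flattening.

\begin{proof}[Proof of Theorem~\ref{T2}]
Here $\sigma>-\lambda_0>0$. Write $\psi=\psi_++\psi_-$, where $\psi_+$ is the projection onto the finitely many modes with $\mu k^2-k^4=\sigma$. All other modes, including $k=0$, satisfy $\sigma-\mu k^2+k^4\ge\gamma(1+k^2)$ for some $\gamma>0$. Put $Z(\psi)=\|\psi_+\|^2-\|\psi_-\|^2$.

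Fix a countable dense set of smooth profiles, and a noise path on which $M_t/t\to0$ for all of them. Almost every path has this property. For a positive integer $T$, let $\mathcal S_T$ be the set of initial profiles with $\|\phi_x(t)\|\le\eta$ for all $t\ge T$. This set is closed, so it suffices to show that it has no interior. Suppose it has, and let $\phi$ start at an interior point from the countable set.

The linearized equation
\[
\zeta_t=\mathcal A\zeta+2\phi_x\zeta_x-r\zeta\cos\phi
\]
maps smooth data at time $0$ onto a dense subset of $L^2$ at time $T$. To see this, we use backward uniqueness: a regular solution of $u_t+u_{xxxx}=F$ with $\|F\|\le C\|u\|_{H^2}$ that vanishes at some time also vanishes at all earlier times \cite{Tem}. A vector orthogonal to the range gives a solution of the adjoint equation that vanishes at time $0$. After time reversal, backward uniqueness shows that the vector is zero.

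We can thus choose a smooth $\zeta(0)$ with $Z(\zeta(T))>0$. Adding a small multiple of $\zeta(0)$ to $\phi(0)$ gives a solution $\tilde\phi$ that starts in $\mathcal S_T$ and for which $\psi=\tilde\phi-\phi$ has $Z>0$ at time $T$. As long as $Z>0$ and $t\ge T$,
\begin{equation}\label{bounded}
\|\psi\|^2\le2\|\psi_+\|^2\le C\|\psi_x\|^2\le C\eta^2 .
\end{equation}
Hence $\phi$ and $\tilde\phi$ are both uniformly within $C\eta$ of $\bar\phi$, and
\[
\psi_t=\mathcal A\psi-r\psi\cos\bar\phi+N,\qquad\|N\|_{L^1}\le C\eta\|\psi\|_{H^1}.
\]
Multiply by $\psi_+-\psi_-$, and use $\|\psi_+\|_{H^1}^2\le C\|\psi_+\|^2=C(Z+\|\psi_-\|^2)$. We obtain
\[
\tfrac12\dot Z\ge(\sigma-r\cos\bar\phi-C\eta)Z+(\gamma-C\eta)\|\psi_-\|_{H^1}^2 .
\]
The constants do not depend on $T$ or on the path. For small $\eta$, $Z$ stays positive, and Eq.~(\ref{ito}) gives $\liminf(2t)^{-1}\log Z\ge\lambda-C\eta>0$. This contradicts Eq.~(\ref{bounded}).
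\end{proof}

For large $\mu$, a sine term that is strong enough for linear stability can still be too weak to destroy a developed pattern.

\begin{proof}[Proof of Theorem~\ref{T3}]
For $D=r$ and $\omega=2r$, the density $P_s$ does not depend on $r$. Hence $\lambda_0=-c_0r$ with a fixed $c_0>0$. The choice $\kappa=1/c_0$ gives $\lambda_0+\mu^2/4=-3\mu^2/4$. The substitution $\theta=\mu u(\sqrt\mu\,x,\mu^2t)$ turns Eq.~(\ref{ctrl}) into
\begin{equation}\label{forced}
u_t=-u_{xx}-u_{xxxx}+u_x^2+F,\qquad|F|\le\kappa/\mu,
\end{equation}
with period $\ell$. We identify profiles that differ by a constant and use the norm $\|u_x\|$.

For $F=0$, the flat state undergoes the well-known supercritical bifurcation to cells at $\ell=2\pi$. At that point the first two Fourier amplitudes obey $\dot u_1=4u_2u_1^*+\cdots$ and $\dot u_2=-12u_2-u_1^2+\cdots$, where the star denotes complex conjugation. On the center manifold \cite{Hen}, with $k=2\pi/\ell$, this gives
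\[
\dot u_1=(k^2-k^4)u_1-\tfrac13|u_1|^2u_1+\cdots .
\]
The reduced equation is equivariant under translations and reflection. For a fixed $\ell$ slightly above $2\pi$, there is therefore an exponentially attracting circle $\mathcal C$ of equilibria at a distance $d_0>0$ from the flat state.

Choose $\delta\in(0,d_0/2)$ and $T>0$ so that every unforced solution starting within $\delta$ of $\mathcal C$ stays within $d_0/2$ of $\mathcal C$ and is within $\delta/2$ of it at time $T$. By Duhamel's formula and Gronwall's inequality, the force in Eq.~(\ref{forced}) changes such a solution by at most $C\kappa/\mu$ on $[0,T]$, where $C$ does not depend on $\mu$. For large $\mu$ this is less than $\delta/2$. The forced solution then returns to the $\delta$-neighborhood of $\mathcal C$ at every multiple of $T$, and it keeps a distance of at least $d_0/4$ from the flat state. The argument uses only the bound on $F$, so it holds for every noise path.
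\end{proof}

In summary, for $\mu\le\mu_0$ the zero of the transverse exponent is the nonlinear threshold for noise-induced synchronization in Eq.~(\ref{model}), at every system size. On its stable side, no turbulent or patterned state survives with positive probability. The noise eventually imitates a pinning force for long enough that the leading part of the phase profile is held in place and spreads over the system, after which the linear contraction takes over. For large $\mu$ the linear criterion is not sufficient, because cells can coexist with the stable uniform state. The constant $\mu_0$ given by our proof is very small, so the value $\mu=0.5$ simulated in Ref.~\cite{Sak} is not covered. The optimal $\mu_0$, the borderline case $\lambda=0$, and the growth of the transient time with $L$ remain open.

\end{document}
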